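\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\begin{document}

\title{\textsc{Ulm invariants and arbitrary representations of quantum SL(2)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the comodules of arbitrary dimension for quantum SL(2), at any root
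of unity in characteristic zero, in terms of graded torsion modules over a
polynomial ring. This yields all indecomposables and the whole Auslander-Reiten
quiver. Comodules of countable dimension have a complete set of numerical
invariants, and their tensor products obey a transfinite Clebsch-Gordan rule.
The underlying structure theorem and tensor product formula hold in every
characteristic.
\end{abstract}

Let $C=\Bbbk_{\zeta}[SL(2)]$, where $\zeta$ is a root of unity in the field
$\Bbbk$, and let $\ell$ be the least positive integer with $[\ell]_\zeta=0$.
For $\zeta$ of odd order in characteristic zero, Chin [Ch] found the
finite-dimensional indecomposable $C$-comodules, their Auslander-Reiten (AR)
quiver and their stable Green ring. Bushlanov, Gainutdinov and Tipunin [BGT]
later treated $\zeta=e^{\pi i/\ell}$ and decomposed all tensor products of
finite-dimensional indecomposables. In this article we remove the hypothesis of
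finite dimension and treat all roots of unity together.

The reduction to string coalgebras in [Ch] leads to infinite zigzag quivers.
Representations of these that are finite-dimensional at each vertex are direct
sums of intervals, by Botnan [Bo], and Paquette [Pa] found linear components in
their AR quivers. Without such a condition a representation of an infinite
quiver of type $\mathbb{A}$ need not be a direct sum of indecomposables, see
Gallup and Sawin [GS]. A list of strings is therefore not enough.

Instead we use the generator $E$ of the quantized hyperalgebra, which satisfies
$E^\ell=0$. For a comodule $M$ put
\[
H(M)=\ker E/E^{\ell-1}M,\qquad
H_a(M)=\bigoplus_{d\in\mathbb{Z}}H(M)_{d\ell+a}\quad(0\leq a\leq\ell-2),
\]
where the subscript $d\ell+a$ denotes a weight space. The grading by $d$ and the
divided powers $E^{(n\ell)}$ make $H_a(M)$ a rational module for the Borel
subgroup of the \emph{classical} group $SL(2)$. In characteristic zero this is
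just a graded torsion $\Bbbk[t]$-module.

Our main result, Theorem \ref{main}, says that in characteristic zero
\emph{every comodule is determined up to isomorphism by
$H_0(M),\dots,H_{\ell-2}(M)$ and the multiplicities of its injective summands,
and these data can be prescribed arbitrarily.} Theorem \ref{tensor} says that
for all comodules
\[
H_c(M\otimes N)\cong\bigoplus_{a,b}H_a(M)\otimes H_b(N),
\]
the sum being governed by the $sl(2)$ fusion rules. In countable dimension we
obtain a complete set of cardinal invariants, we determine which values occur,
and we compute the invariants of a tensor product. The rule involves the natural
sum of ordinals.

Over any field we prove that inverting the maps that are isomorphisms on $H$
turns the category of comodules into $\ell-1$ copies of the derived category of
dg modules for the Borel subgroup (Theorem \ref{equiv}). The tensor product
formula also holds over any field. Proposition \ref{sharp} shows that the
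remaining hypotheses are needed: in positive characteristic $H$ is not a
complete invariant, even in this localized category, and the cardinal invariants
are incomplete in every uncountable dimension.

Several ingredients come from earlier work. The functor $H$ is a rank one
quantum analog of the tensor functor that Baine, Fell, Romanov, Sherman and
Williamson [BFRSW] define by Jordan blocks for reductive groups in
characteristic $p$. Its multiplicativity is also close to the
semisimplification of the quantum Borel subalgebra by Etingof and Ostrik [EO].
The new point here is that a comodule can be recovered from this functor. For
finite-dimensional comodules in characteristic zero, an equivalence with dg
$\Bbbk[t]$-modules can also be deduced from the theory of spherical objects
[KYZ]. The analogy between graded $\Bbbk[t]$-modules and abelian groups is
developed in [HL] and [We], and 1.2 is a graded form of the theorems of Ulm and
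Zippin.

Section 1 concerns graded modules. We collect preliminaries in 1.1, classify the
modules of countable dimension in 1.2, and prove the transfinite Clebsch-Gordan
rule in 1.3. Section 2 opens with the facts about $C$ that we quote. We study
$H$ in 2.1 and construct a functor in the opposite direction in 2.2. The
classification follows in 2.3, the indecomposables and AR quiver in 2.4, and
tensor products in 2.5.

\bigskip

\textbf{Notation}

\medskip

$\cM^C$, $\cM_f^C$ all right $C$-comodules, and the finite-dimensional ones

$\Omega$ the syzygy operator

$M^{(\kappa)}$ the direct sum of $\kappa$ copies of $M$

$\omega$, $\omega_1$ the first infinite and the first uncountable ordinal

$\infty$ a symbol larger than every ordinal

$\alpha\#\beta$ the natural (Hessenberg) sum of ordinals.

\medskip

\noindent Countable includes finite.

\section{Some graded module theory}

\subsection{Torsion modules and dg modules}

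Let $\Gamma$ be the graded Hopf algebra with basis $t_n$ ($n\geq0$), where
\[
\deg t_n=2n,\qquad t_mt_n=\tbinom{m+n}{m}t_{m+n},\qquad
\Delta t_n=\sum_{i+j=n}t_i\otimes t_j .
\]
Let $\cB$ be the category of $\mathbb{Z}$-graded $\Gamma$-modules in which each
element is killed by almost all $t_n$, with maps of degree zero. These are the
rational modules for the Borel subgroup of $SL(2)$. A \textit{dg module} is an
object $X$ of $\cB$ with a $\Gamma$-linear map $\partial$ of degree one such
that $\partial^2=0$. Its cohomology $H^*X$ lies in $\cB$. We write $\cD$ for the
category of dg modules, and we embed $\cB$ in $\cD$ by taking $\partial=0$.

In the rest of section 1, $\Bbbk$ has characteristic zero. Then
$\Gamma=\Bbbk[t]$ with $t=t_1$ primitive, and $\cB$ consists of the graded
torsion modules. For $d\in\mathbb{Z}$ and $n\in\mathbb{N}\cup\{\infty\}$ let
$J(d,n)$ have basis $q_i$ ($i\in\mathbb{N}$, $i\leq n$), where $\deg q_i=d-2i$,
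$tq_i=q_{i-1}$ and $q_{-1}=0$. The injective objects of $\cB$ are the divisible
ones ($tX=X$). They are the direct sums of modules $J(d,\infty)$, and are
determined by $\soc X=\ker t$.

Define $t^\sigma X$ for ordinals $\sigma$ by $t^0X=X$,
$t^{\sigma+1}X=t(t^\sigma X)$, and intersections at limits. The eventual value
$t^\infty X$ is divisible, hence a direct summand. We call $X$ \textit{reduced}
if $t^\infty X=0$. The \textit{height} $h(x)$ is the largest
$\sigma\leq\infty$ with $x\in t^\sigma X$. Put $U_\infty X=\soc t^\infty X$ and
\[
U_\sigma X=\soc t^\sigma X/\soc t^{\sigma+1}X\cong
\ker\bigl(t:t^\sigma X/t^{\sigma+1}X\to t^{\sigma+1}X/t^{\sigma+2}X\bigr).
\]
The \textit{Ulm invariants} are the cardinals
$u_X(d,\sigma)=\dim(U_\sigma X)_d$.

Given a chain of subspaces of $X$, call a basis of a subspace $S$
\textit{adapted} if $S$ meets each member of the chain in a span of basis
elements. An adapted basis of a finite-dimensional subspace extends to one of
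any larger finite-dimensional subspace. Hence every subspace of countable
dimension has an adapted basis.

We quote three facts about primary modules from [Ka]. A submodule $Y\subseteq X$
that is a direct sum of cyclic modules is pure ($Y\cap t^nX=t^nY$ for all finite
$n$) if the elements of $\soc Y$ have the same height in $Y$ as in $X$. A pure
submodule killed by a power of $t$ is a direct summand. If
$\soc X\subseteq t^\omega X$, then $X$ is divisible. These apply in $\cB$,
because the degree zero part of a retraction onto a graded submodule is again a
retraction.

\begin{lemma}\label{basic}
(a) The indecomposable objects of $\cB$ are the $J(d,n)$, $n\leq\infty$.\newline
(b) If $X\in\cB$ has countable dimension, then it has a submodule
$Y\cong\bigoplus_{d,\,n<\omega}J(d,n)^{(u_X(d,n))}$, whose finite partial sums
are direct summands of $X$, such that
\[
X/Y\cong\bigoplus_{d,\ \omega\leq\sigma\leq\infty}J(d,\infty)^{(u_X(d,\sigma))}.
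\]
\end{lemma}

\begin{proof}
If $z\in\soc X$ is homogeneous of degree $d$ and finite height $n$, write
$z=t^nx_z$ with $x_z$ homogeneous. Then $\Bbbk[t]x_z\cong J(d,n)$ is a direct
summand. If there is no such $z$, then $X$ is divisible. This gives (a).

For (b), take a homogeneous basis of $\soc X$ adapted to the $t^\sigma X$. Let
$Y=\bigoplus\Bbbk[t]x_z$, where $z$ runs over the basis elements of finite
height. Then $Y$ and its partial sums are pure. By purity
$\soc(X/Y)\cong\soc X/\soc Y$. This has a basis consisting of the images of the
basis elements of infinite height, so $X/Y$ is divisible and is as stated.
\end{proof}

\begin{lemma}\label{formal}
For each $X\in\cD$ there are quasi-isomorphisms $X\to Q\leftarrow H^*X$ in $\cD$.
\end{lemma}

\begin{proof}
Quotients of divisible modules are divisible. So there is an injective
resolution $0\to H^*X\to Q^0\overset{\delta}{\to}Q^1\to0$, which we grade so
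that $\delta$ has degree one. Let $Q=Q^0\oplus Q^1$ with differential $\delta$.
Extend $\ker\partial\to H^*X\to Q^0$ to $f^0:X\to Q^0$. As $\delta f^0$ kills
$\ker\partial$, there is $f^1:X\to Q^1$ with $f^1\partial=\delta f^0$. Then
$(f^0,f^1)$ and the inclusion of $H^*X$ are the required maps.
\end{proof}

\subsection{Ulm invariants}

\begin{description}
\item[Definition] An \textbf{Ulm function} is a function
$u:\mathbb{Z}\times(\omega_1\cup\{\infty\})\to\{0,1,\dots,\aleph_0\}$ of
countable support with the following property. If $\theta>0$ is a limit ordinal,
$n$ is finite and $u(d,\theta+n)\neq0$, then the ordinals $\sigma<\theta$ with
$u(d-2n-2,\sigma)\neq0$ are cofinal in $\theta$.
\end{description}

\begin{theorem}\label{ulm}
The map $X\mapsto u_X$ is a bijection from the isomorphism classes of objects of
$\cB$ of countable dimension to the Ulm functions.
\end{theorem}

\begin{proof}
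Let $X$ have countable dimension. An adapted basis shows that
$t^\sigma X=t^\infty X$ for some countable $\sigma$, and that $u_X$ has
countable support. If $u_X(d,\theta+n)\neq0$, there is an element $x$ of degree
$d-2n$ and height exactly $\theta$. Given $\rho<\theta$, we can write $x=ty=ty'$
with $y,y'$ homogeneous and $\rho\leq h(y)<h(y')<\theta$. Then $y-y'\in\soc X$
has degree $d-2n-2$ and height $h(y)$. So $u_X$ is an Ulm function. The
invariants $u_X(d,\infty)$ classify the divisible part, and from now on we
consider reduced modules only.

We prove injectivity by the method of Kaplansky and Mackey (see [Ka]). Suppose
$u_X=u_Y$. Let $f:S\to T$ be an isomorphism between finite-dimensional graded
submodules of $X$ and $Y$ that preserves heights, computed in $X$ and $Y$. Let
$x\in X_d\setminus S$ with $tx\in S$. It suffices to extend $f$ to $S+\Bbbk x$
preserving heights, since we can then go back and forth.

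Change $x$ within $x+S_d$ so that $\sigma=h(x)$ is maximal and, subject to this,
$h(tx)$ is maximal. Then $h(x+s)=\min(\sigma,h(s))$ for $s\in S_d$. We may send
$x$ to any $y\in(t^\sigma Y)_d$ such that
\[
ty=f(tx),\qquad y\notin T+t^{\sigma+1}Y .
\]
If $h(tx)=\sigma+1$, take any $y\in(t^\sigma Y)_d$ with $ty=f(tx)$. Were
$y+f(s)\in t^{\sigma+1}Y$ for some $s\in S_d$, we would have $h(x+s)=\sigma$ and
$h(t(x+s))\geq\sigma+2$, contrary to the choice of $x$.

If $h(tx)\geq\sigma+2$, use the second description of $U_\sigma$. Let
$S'\subseteq(U_\sigma X)_d$ and $T'\subseteq(U_\sigma Y)_d$ consist of the
classes represented in $S$ and $T$. They have the same finite dimension, and $x$
represents a class outside $S'$. Hence some $y_1\in(\soc t^\sigma Y)_d$
represents a class outside $T'$. Choose $y_2\in(t^{\sigma+1}Y)_d$ with
$ty_2=f(tx)$. Then $y=y_1+y_2$ is as required.

For surjectivity, list the pairs $(d,\sigma)$, each repeated $u(d,\sigma)$
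times, as $(d_i,\theta_i+n_i)$, $i=1,2,\dots$, with $\theta_i$ zero or a limit
and $n_i$ finite. There are countably many pairs $(j,\rho)$ with
$\rho<\theta_j$. For each of them in turn choose an index $i>j$, not chosen
before, with
\[
d_i=d_j-2n_j-2,\qquad\rho\leq\theta_i+n_i<\theta_j ,
\]
and put $\pi(i)=j$. This is possible because infinitely many indices satisfy the
displayed conditions. Let $X$ have basis $x_{i,k}$ ($0\leq k\leq n_i$), with
$x_{i,k}$ of degree $d_i-2n_i+2k$. Put $tx_{i,k}=x_{i,k+1}$ for $k<n_i$, and
$tx_{i,n_i}=x_{\pi(i),0}$, read as zero if $\pi(i)$ is undefined. Since
$\pi(i)<i$, the module is torsion. By induction on $\sigma$, the submodule
$t^\sigma X$ is spanned by the $x_{i,k}$ with $\theta_i+k\geq\sigma$. So the
$x_{i,n_i}$ with $\theta_i+n_i=\sigma$ give a basis of $U_\sigma X$, and
$u_X=u$.
\end{proof}

\subsection{A transfinite Clebsch-Gordan rule}

Put $X^\alpha=t^{\omega\alpha}X$ and $\gr^\alpha X=X^\alpha/X^{\alpha+1}$. Then
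$t^\omega\gr^\alpha X=0$, and
$u_{\gr^\alpha X}(d,n)=u_X(d,\omega\alpha+n)$ for finite $n$. Recall that
$\alpha\#\beta$ is the least ordinal exceeding all $\alpha'\#\beta$ and
$\alpha\#\beta'$ with $\alpha'<\alpha$, $\beta'<\beta$.

\begin{theorem}\label{hess}
For $X,Y\in\cB$ of any dimension and every ordinal $\gamma$,
\[
(X\otimes Y)^\gamma=\sum_{\alpha\#\beta\geq\gamma}X^\alpha\otimes Y^\beta,\qquad
\gr^\gamma(X\otimes Y)\cong\bigoplus_{\alpha\#\beta=\gamma}
\gr^\alpha X\otimes\gr^\beta Y .
\]
\end{theorem}

\begin{proof}
Let $F^\gamma$ denote the first sum. Let $v(x)$ be the largest
$\alpha\leq\infty$ with $x\in X^\alpha$, and similarly in $Y$. Take
finite-dimensional subspaces $S\subseteq X$, $T\subseteq Y$ with bases $x_i$,
$y_j$ adapted to these chains. Because such bases extend to larger subspaces,
$F^\gamma\cap(S\otimes T)$ is spanned by the $x_i\otimes y_j$ with
$v(x_i)\#v(y_j)\geq\gamma$. Here a sum involving $\infty$ is $\infty$. It
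follows that $F^\theta=\bigcap_{\gamma<\theta}F^\gamma$ at limits, and that the
natural map
\[
\bigoplus_{\alpha\#\beta=\gamma}\gr^\alpha X\otimes\gr^\beta Y\longrightarrow
F^\gamma/F^{\gamma+1}
\]
is an isomorphism. It remains to show that $t^\omega F^\gamma=F^{\gamma+1}$.

Suppose $t^\omega X'=0$ and $t^\omega Y'=0$. A nonzero element of $X'\otimes Y'$
has nonzero image in $X'/t^nX'\otimes Y'/t^nY'$ for large $n$, and this module
is killed by $t^{2n}$. So $t^\omega(X'\otimes Y')=0$. Applying this to the
summands above gives $t^\omega F^\gamma\subseteq F^{\gamma+1}$.

Conversely, let $x\in X^\alpha$ and $y\in Y^\beta$ with $\alpha\#\beta>\gamma$.
By symmetry we may assume $\alpha'\#\beta\geq\gamma$ for some $\alpha'<\alpha$.
Choose $k$ with $t^ky=0$. For every $n$ we can write $x=t^{n+k}x'$ with
$x'\in X^{\alpha'}$. The binomial theorem gives
\[
x\otimes y=(\Delta t-1\otimes t)^{n+k}(x'\otimes y)\in
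t^n(X^{\alpha'}\otimes Y^\beta)\subseteq t^nF^\gamma ,
\]
which proves the other inclusion.
\end{proof}

\medskip

Write $u(X)=\sum u_X(d,\sigma)\langle d,\sigma\rangle$, a formal sum with
cardinal coefficients. Define a commutative product of such sums by
distributivity and the following rules, in which $m,n$ are finite:
\begin{align*}
\langle d,\omega\alpha+m\rangle\langle e,\omega\beta+n\rangle
&=\sum_{i=0}^{\min(m,n)}\langle d+e-2i,\ \omega(\alpha\#\beta)+(m+n-2i)\rangle,\\
\langle d,\infty\rangle\langle e,\omega\beta+n\rangle
&=\sum_{i=0}^{n}\langle d+e-2i,\infty\rangle,\\
\langle d,\infty\rangle\langle e,\infty\rangle
&=\sum_{i\geq0}\langle d+e-2i,\infty\rangle .
\end{align*}

\begin{corollary}\label{cg}
If $X$ and $Y$ have countable dimension, then $u(X\otimes Y)=u(X)u(Y)$.
\end{corollary}

\begin{proof}
By Theorem \ref{ulm},
$\gr^\alpha X\cong\bigoplus_{d,\,m<\omega}J(d,m)^{(u_X(d,\omega\alpha+m))}$, and
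likewise for $Y$. If $X$ and $Y$ are reduced, then so is $X\otimes Y$, and the
assertion follows from Theorem \ref{hess} and the classical formula
\[
J(d,m)\otimes J(e,n)\cong\bigoplus_{i=0}^{\min(m,n)}J(d+e-2i,m+n-2i).
\]
By additivity and symmetry, only the case $X=J(d,\infty)$ remains. Here
$X\otimes Y$ is divisible by Theorem \ref{hess}. Its socle consists of the
elements $\sum_iq_i\otimes(-t)^iy$, $y\in Y$, so
$u_{X\otimes Y}(d+e,\infty)=\dim Y_e$. An adapted basis shows that $Y$ has the
graded dimension of $t^\infty Y\oplus\bigoplus_\beta\gr^\beta Y$. This gives the
last two rules.
\end{proof}

\section{Comodules for quantum SL(2)}

Now let $\Bbbk$ be any field, and put
$[n]=\zeta^{n-1}+\zeta^{n-3}+\dots+\zeta^{1-n}$. Thus $\ell\geq2$ is the order
of $\zeta^2$ if $\zeta^2\neq1$, and is the characteristic if $\zeta^2=1$. We
leave out only the cosemisimple case of $\zeta=\pm1$ in characteristic zero.

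A $C$-comodule is a sum of weight spaces $M_w$ ($w\in\mathbb{Z}$) with a locally
finite action of Lusztig's divided powers $E^{(n)},F^{(n)}$ [Lu], [APW]. The
operator $E^{(n)}$ raises weights by $2n$, $K$ acts on $M_w$ by $\zeta^w$, and
\[
\Delta E^{(n)}=\sum_{i+j=n}\zeta^{ij}E^{(i)}K^j\otimes E^{(j)} .
\]
The quantum Lucas formula gives $E^{(h)}E^{(n\ell)}=\pm E^{(n\ell+h)}$ for
$h<\ell$, and
$E^{(m\ell)}E^{(n\ell)}=\zeta^{\ell^2mn}\binom{m+n}{m}E^{((m+n)\ell)}$. So the
$E^{(n)}$ span the commutative algebra $A\otimes\Gamma$, where
\[
A=\Bbbk[E]/(E^\ell),\qquad t_n=\zeta^{\ell^2n(n-1)/2}E^{(n\ell)} .
\]
Let $\cP$ be the tensor category of weight modules for $A\otimes\Gamma$ in which
each element is killed by almost all $t_n$. These are the comodules for the
quantum Borel subgroup. Let $\Bbbk_w\in\cP$ be one-dimensional of weight $w$.

A graded $A$-module of any dimension is a direct sum of homogeneous Jordan
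blocks, of size at most $\ell$. The word \textit{free} will always mean free
over $A$. A tensor product is free as soon as one factor is.

For $0\leq r\leq\ell-2$ and $d\in\mathbb{Z}$ put
\[
\lambda_d=\lambda_d(r)=
\begin{cases}d\ell+r&d\text{ even},\\ d\ell+\ell-2-r&d\text{ odd}.\end{cases}
\]
Each integer not congruent to $-1$ modulo $\ell$ is $\lambda_d(r)$ for exactly
one pair $(d,r)$. If $\lambda_d=d\ell+a$, then $\lambda_{d-1}+2=d\ell-a$. Call a
triple $0\leq a,b,c\leq\ell-2$ \textit{admissible} if $a+b+c$ is even and
\[
|a-b|\leq c\leq\min(a+b,\,2\ell-4-a-b).
\]

We use the following standard facts about the simple comodules $L(\lambda)$,
the Weyl modules $V(\lambda)$ and the dual Weyl modules $\nabla(\lambda)$. See
[APW] and, for arbitrary roots of unity and fields, [An], [Do], [STWZ]. For F5
see also [Ch], [BGT].

\begin{enumerate}
\item[F1] $\cM^C$ is the product of the categories $\cM_r$
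($0\leq r\leq\ell-2$) of comodules with composition factors among the
$S(n)=L(\lambda_n(r))$, $n\geq0$, and the category of \textit{singular}
comodules, whose composition factors are among the $L(n\ell-1)$.

\item[F2] For $0\leq a<\ell$, $L(a+n\ell)\cong L(a)\otimes L(n\ell)$. Here
$L(a)$ is one Jordan block for $E$, with weights $-a,-a+2,\dots,a$, and the
weights of $L(n\ell)$ lie in $n\ell+2\ell\mathbb{Z}$. In characteristic zero
$L(n\ell)$ is one Jordan block of size $n+1$ for $E^{(\ell)}$.

\item[F3] For $a,b\leq\ell-2$, $L(a)\otimes L(b)$ is the direct sum of the
$L(c)$ with $(a,b,c)$ admissible and of tilting modules of highest weights at
least $\ell-1$. The latter are summands of tensor products with $L(\ell-1)$,
hence are free.

\item[F4] $V(m)$ and $\nabla(m)$ have bases $v_0,\dots,v_m$, with $v_i$ of
weight $2i-m$, where $Ev_i=[i+1]v_{i+1}$ and $Ev_i=[m-i]v_{i+1}$ respectively.
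Restriction $\cM^C\to\cP$ has a right adjoint $\ind$, given by a cotensor
product $\ind Y\subseteq Y\otimes C$. It commutes with direct limits. For
$m\geq0$ we have $\ind\Bbbk_{-m}=\nabla(m)$ and $R^1\ind\Bbbk_{-m}=0$. For
$N,N'\in\cM_f^C$ we have
$R^i\ind(N\otimes Y\otimes N')\cong N\otimes R^i\ind Y\otimes N'$, compatibly
with the counit $\varepsilon:\ind Y\to Y$ when $i=0$.

\item[F5] In characteristic zero the injective envelope $I(\lambda)$ of
$L(\lambda)$ is also its projective cover. We have $I(n\ell-1)=L(n\ell-1)$, and
$I(\lambda_n)$ has socle layers $S(n)$, $S(n-1)\oplus S(n+1)$, $S(n)$, where
$S(-1)=0$. In particular, injective and projective comodules coincide.
\end{enumerate}

\subsection{Jordan blocks and homology}

For $Y\in\cP$ put $H(Y)=\ker E/E^{\ell-1}Y$ and $H'(Y)=\ker E^{\ell-1}/EY$.
These spaces have bases given by the highest, respectively lowest, vectors of
the nonfree Jordan blocks. They are the two homologies of a periodic complex, so
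they are half exact and commute with direct limits. We call $f$ a \textit{weak
equivalence} if $H(f)$ is an isomorphism. The $t_n$ act on $H(Y)$, which makes
the graded spaces $H_a(Y)$ of the introduction objects of $\cB$.

Fix $r$, and let $A_d$ be the Jordan block with weights
$\lambda_{d-1}+2,\dots,\lambda_d$. Say that $Y$ is of \textit{type} $r$ if its
nonfree blocks are among the $A_d$. Define an exact functor $\cK_r:\cP\to\cD$ by
\[
(\cK_rY)_d=Y_{\lambda_d},\qquad
\partial=E^{j}\text{ on }Y_{\lambda_d},\text{ where }2j=\lambda_{d+1}-\lambda_d .
\]
Indeed $\partial^2=E^\ell=0$.

\begin{lemma}\label{type}
(a) Comodules in $\cM_r$ are of type $r$, and singular comodules are
free.\newline
(b) If $Y$ is of type $r$, then
$H(Y)=\bigoplus_dH(Y)_{\lambda_d}\cong H^*\cK_rY$, naturally and
$\Gamma$-linearly.\newline
(c) In characteristic zero, $H^*\cK_rS(n)\cong J(n,n)$.
\end{lemma}

\begin{proof}
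(a) This holds for simple comodules by F2. By half exactness and direct limits,
singular comodules have $H=0$. For the same reason, a nonfree block of
$M\in\cM_r$ has highest weight $\lambda_d$ and lowest weight $\lambda_e+2$ for
some $e<d$. Its size $(\lambda_d-\lambda_e)/2$ is less than $\ell$, so $e=d-1$.

(b) The inclusions $\ker E\subseteq\ker E^j$ and $E^{\ell-1}Y\subseteq E^jY$,
for $0<j<\ell$, give a natural map. It is an isomorphism on $A_d$, which
contains just one of the weights $\lambda_e$, namely its highest. A free block
contains either none of them or two consecutive ones, and both sides vanish.

(c) By F2, $H(S(n))=v\otimes L(n\ell)$ with $v$ a highest weight vector. On this
space $t$ acts as $\pm1\otimes E^{(\ell)}$.
\end{proof}

\medskip

Each object of $\cB$ is the direct sum of its even and odd parts. For
$M\in\cM_r$, the even part of $H^*\cK_rM$ is that of $H_r(M)$, its odd part is
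that of $H_{\ell-2-r}(M)$, and there is no other homology. Thus the functor
\[
\mathbf{H}=(H_0,\dots,H_{\ell-2}):\cM^C\to\cB^{\ell-1}
\]
is, after a permutation of the odd parts, the product of the functors
$H^*\cK_r:\cM_r\to\cB$.

\subsection{The structure theorem}

The next result holds in every characteristic.

\begin{theorem}\label{equiv}
There are a functor $\Psi_r:\cD\to\cM_r$, a natural weak equivalence
$M\to\Psi_r\cK_rM$ for $M\in\cM_r$, and natural quasi-isomorphisms
$\cK_r\Psi_rX\to\widetilde X\leftarrow X$ for $X\in\cD$.

Consequently $\cM^C$ with weak equivalences inverted is equivalent to the
product of $\ell-1$ copies of $\cD$ with quasi-isomorphisms inverted, and every
object of $\cB^{\ell-1}$ is isomorphic to some $\mathbf{H}(M)$.
\end{theorem}

\begin{proof}
We first spread a dg module $X$ out to an object $\cE_rX$ of $\cP$. Put
\[
(\cE_rX)_w=X_d\qquad\text{for }\lambda_{d-1}<w\leq\lambda_d,\quad
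w\equiv r\bmod2,
\]
with the other weight spaces zero. Let $E$ act on this space by the identity if
$w<\lambda_d$ and by $\partial$ if $w=\lambda_d$. Let $\Gamma$ act as on $X$.
Then $E^\ell=\partial^2=0$, the functor $\cE_r$ is exact, and $\cK_r\cE_rX=X$.
A complex of vector spaces is a sum of one-dimensional complexes and acyclic
two-dimensional ones. These give blocks $A_d$ and free blocks, so $\cE_rX$ is of
type $r$. For $M\in\cM_r$, the powers of $E$ that map $M_w$ to $M_{\lambda_d}$
($\lambda_{d-1}<w\leq\lambda_d$) define a map $\nu:M\to\cE_r\cK_rM$ in $\cP$.
Since $\cK_r\nu$ is the identity, $\nu$ is a weak equivalence.

By F4, the inclusion $\Bbbk_\ell\to V(\ell)$ of the highest weight space has
free cokernel. It gives embeddings $W_n\to W_{n+1}$ with free cokernel, where
\[
W_n=V(\ell)^{\otimes n}\otimes\Bbbk_{-n\ell}.
\]
Let $W=\bigcup_nW_n$. Then $W/W_0$ is free. Hence $W\otimes\cE_rX$ is of type
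$r$, and the inclusion $\iota:\cE_rX\to W\otimes\cE_rX$ is a weak equivalence.

We claim that the counit
\[
\varepsilon:\ind(W\otimes\cE_rX)\to W\otimes\cE_rX
\]
is a weak equivalence. By direct limits we may assume that $X$ is
finite-dimensional, and replace $W$ by $W_n$ with $n$ at least as large as every
degree of $X$. As $\partial$ and the $t_i$ ($i>0$) raise degrees, $X$ has a
filtration with one-dimensional factors. So $W_n\otimes\cE_rX$ has a finite
filtration with factors of the form
\[
V(\ell)^{\otimes n}\otimes\Bbbk_{-m\ell}\otimes L(a),\qquad m\geq0 .
\]
By F4, $R^1\ind$ vanishes on such a factor, and its counit is obtained by
tensoring the projection $\nabla(m\ell)\to\Bbbk_{-m\ell}$. The kernel of this
projection has basis $v_1,\dots,v_{m\ell}$, and $Ev_i=0$ exactly when $\ell$
divides $i$. So the kernel is free. By the snake lemma and induction on the
filtration, the counit of $W_n\otimes\cE_rX$ is onto with free kernel. This
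proves the claim.

Let $\Psi_rX$ be the component of $\ind(W\otimes\cE_rX)$ in $\cM_r$. The other
components have no homology in the weights $\lambda_d(r)$, so by the claim they
have none at all. Thus $\varepsilon$ restricts to a weak equivalence on
$\Psi_rX$. By Lemma \ref{type}(b), $\cK_r\varepsilon$ and $\cK_r\iota$ are the
required quasi-isomorphisms, with $\widetilde X=\cK_r(W\otimes\cE_rX)$. For
$M\in\cM_r$, adjunction gives $\eta:M\to\Psi_r\cK_rM$ with
$\varepsilon\eta=\iota\nu$. Hence $\eta$ is a weak equivalence.

It follows that $\cK_r$ and $\Psi_r$ pass to the localized categories, where
they are mutually inverse. The singular comodules become zero. For the last
assertion, apply $\Psi_r$ to modules with $\partial=0$.
\end{proof}

\subsection{The classification}

In 2.3 and 2.4 the characteristic is zero unless we say otherwise. Let
$\Theta_\lambda(M)$ be the image of the restriction map
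$\Hom(I(\lambda),M)\to\Hom(L(\lambda),M)$, and put
$\mu_\lambda(M)=\dim\Theta_\lambda(M)$. The additive functor $\Theta_\lambda$
preserves monomorphisms and direct limits. A map $I(\lambda)\to M$ that is
nonzero on the socle is a split embedding. Splitting off a maximal injective
subcomodule therefore gives
\[
M\cong M^\circ\oplus\bigoplus_\lambda I(\lambda)^{(\mu_\lambda(M))},
\]
where $M^\circ$ has no nonzero injective summand.

\begin{lemma}\label{stable}
(a) $H(M)=0$ if and only if $M$ is injective.\newline
(b) A weak equivalence $f:M\to N$ is an isomorphism in the stable category
(modulo injectives). If $M$ and $N$ have no injective summands, then $f$ is an
isomorphism.
\end{lemma}

\begin{proof}
(a) An injective $M$ is a summand of the free comodule
$L(\ell-1)\otimes L(\ell-1)^*\otimes M$. For the converse we may assume
$M=M^\circ\in\cM_r$. Then $M$ is a quotient of a sum of comodules
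$I(\lambda)/L(\lambda)$, so $M/\soc M$ is semisimple. If $H(M)=0$, the
connecting map
\[
H^*\cK_r(M/\soc M)\to H^*\cK_r(\soc M)
\]
is a $\Bbbk[t]$-linear bijection of degree one. By Lemma \ref{type}(c) it makes
a sum of modules $J(n+1,n)$ isomorphic in $\cB$ to a sum of modules $J(n,n)$.
Their Ulm invariants show that both sums are zero. So $M=0$.

(b) Embed $M$ in an injective $I$, and use $f$ to form the exact sequence
\begin{equation}
0\to M\to N\oplus I\to Y\to0. \label{cone}
\end{equation}
The long exact sequences for the $\cK_r$ give $H(Y)=0$. So $Y$ is injective and
projective, and $f$ is a stable isomorphism. If $M=M^\circ$, an endomorphism $p$
of $M$ that factors through an injective kills $\soc M$, because all
$\Theta_\lambda(M)$ vanish. By F5, $p^3=0$, so $1+p$ is invertible. Applying
this to $M$ and to $N$ proves the last statement.
\end{proof}

\begin{theorem}\label{main}
The functor $\mathbf{H}:\cM^C\to\cB^{\ell-1}$ is full. The assignment
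\[
M\mapsto\bigl(H_0(M),\dots,H_{\ell-2}(M);\ \mu_0(M),\mu_1(M),\dots\bigr)
\]
is a bijection from the isomorphism classes of all $C$-comodules to the families
consisting of $\ell-1$ isomorphism classes of graded torsion $\Bbbk[t]$-modules
and a sequence of cardinals.
\end{theorem}

\begin{proof}
Let $M\in\cM_r$ and $X=H^*\cK_rM$. Theorem \ref{equiv} and Lemma \ref{formal}
give weak equivalences
\[
M\to\Psi_r\cK_rM\to\Psi_rQ\leftarrow\Psi_rX .
\]
By Lemma \ref{stable}, $M$ is stably isomorphic to $\Psi_rX$, and $\mathbf{H}$
factors through the stable category. On $\cB$ the composite $H^*\cK_r\Psi_r$ is
naturally isomorphic to the identity. Hence $\mathbf{H}$ is full.

An isomorphism $\mathbf{H}(M)\cong\mathbf{H}(N)$ is now induced by a map
$M^\circ\to N^\circ$, which is an isomorphism by Lemma \ref{stable}(b). So the
assignment is injective. It is surjective by Theorem \ref{equiv}, since
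injective summands can be removed or added without changing $\mathbf{H}$.
\end{proof}

\begin{corollary}\label{split}
Suppose $M$ has no injective summands. A map $g:M\to N$ is a split monomorphism
if $\mathbf{H}(g)$ is. A map $g:N\to M$ is a split epimorphism if
$\mathbf{H}(g)$ is.
\end{corollary}

\begin{proof}
Lift a one-sided inverse of $\mathbf{H}(g)$, and apply Lemma \ref{stable}(b) to
the resulting endomorphism of $M$.
\end{proof}

\medskip

Write $u_a^M=u_{H_a(M)}$.

\begin{corollary}\label{countable}
Comodules of countable dimension are classified by the Ulm functions
$u_0^M,\dots,u_{\ell-2}^M$ and the cardinals $\mu_\lambda(M)\leq\aleph_0$. All
such families occur.
\end{corollary}

\begin{proof}
Combine Theorems \ref{ulm} and \ref{main}. If $X$ has countable dimension, then
so does $\Psi_rX\subseteq W\otimes\cE_rX\otimes C$.
\end{proof}

\medskip

We now show that neither countability nor characteristic zero can be dropped.

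\begin{proposition}\label{sharp}
(a) For every uncountable cardinal $\kappa$ there are nonisomorphic comodules of
dimension $\kappa$ with the same invariants $u_a$ and $\mu_\lambda$.\newline
(b) In characteristic $p>0$ there are comodules $M,N$ with
$\mathbf{H}(M)\cong\mathbf{H}(N)$ that are not joined by any chain of weak
equivalences. In particular, they stay nonisomorphic when free comodules are
added.
\end{proposition}

\begin{proof}
(a) Let $S$ be a space of sequences $(s_0,s_1,\dots)$ in $\Bbbk$ that contains
the finitely supported ones. Define $X(S)$ by placing in degree $-2n$
($n\geq0$) the subspace where $s_0=\dots=s_{n-1}=0$. Let $t$ act by inclusion,
and by zero in degree $0$. The only nonzero Ulm invariants are $u(0,n)=1$ for
finite $n$, whatever $S$ is. Take $S$ of dimension $\aleph_0$ and of dimension
$\aleph_1$, and put $Y=X(S)\oplus J(0,0)^{(\kappa)}$. The two modules $Y$ are
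distinguished by $\dim tY$, and the two comodules $(\Psi_0Y)^\circ$ are as
required.

(b) Let $R=\Gamma/(t_n:n\geq p)=\Bbbk[t_1]/(t_1^p)$. Let $X=Rx\oplus Ry$ with
$\deg x=0$, $\deg y=1$, $\partial x=0$ and $\partial y=t_1x$. Then $H^*X$ has
basis $x,\,t_1^{p-1}y$ and is killed by $t_1$. For any dg module whose
cohomology is killed by $t_1$, there is an operation $[z]\mapsto[t_1^{p-1}z']$,
where $\partial z'=t_1z$. It is well defined because $t_1^p=0$ in $\Gamma$, and
it commutes with quasi-isomorphisms. It is nonzero for $X$, and zero for the dg
module $H^*X$. By Theorem \ref{equiv} we may take $M=\Psi_0X$ and
$N=\Psi_0H^*X$.
\end{proof}

\subsection{Indecomposables and the Auslander-Reiten quiver}

For $n\leq\infty$, let $Z_a(d,n)$ be the comodule without injective summands
that has $H_a\cong J(d,n)$ and $H_b=0$ for $b\neq a$. It lies in the category
$\cM_r$ for which $\lambda_d(r)=d\ell+a$.

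\begin{proposition}\label{indec}
The indecomposable comodules of arbitrary dimension are the $I(\lambda)$ and the
$Z_a(d,n)$. For finite $n$ we have $Z_a(d,n)\cong\Omega^{d-n}S(n)$. The comodule
$Z_a(d,\infty)$ is the infinite string with composition factors $S(i)$,
$i\geq\max(d,-d-1)$, in which those with $i\equiv d\bmod2$ form the socle.
\end{proposition}

\begin{proof}
The first statement follows from Theorem \ref{main} and Lemma \ref{basic}(a).
The long exact sequence shows that $\Omega$ raises the degrees of $H^*\cK_r$ by
one, so the second follows from Lemma \ref{type}(c).

The syzygies of the simples are computed in [Ch, 2.3], using only the structure
of the injectives. For $n\geq\max(d,0)$, the comodule $\Omega^{d-n}S(n)$ is the
subcomodule of the stated infinite string with factors $S(i)$, $i\leq2n-d$. The
quotient of two consecutive ones is a cosyzygy of $S(0)$, so it has
one-dimensional homology. By half exactness and a dimension count, the maps
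$J(d,n)\to J(d,n+1)$ induced by the inclusions are injective. Thus the union has
homology $J(d,\infty)$. It has Loewy length two, so it has no injective summand.
\end{proof}

\medskip

In particular, a comodule of countable dimension is a direct sum of
indecomposables exactly when $u_a^M(d,\sigma)=0$ for all $a$, $d$ and all
infinite ordinals $\sigma$.

\begin{theorem}\label{ar}
The almost split sequences of $\cM^C$ are those of $\cM_f^C$. The AR quiver of
$\cM^C$ is the disjoint union of that of $\cM^C_f$ and the $2(\ell-1)$ lines
\[
\cdots\to Z_a(d+2,\infty)\to Z_a(d,\infty)\to Z_a(d-2,\infty)\to\cdots .
\]
\end{theorem}

\begin{proof}
Each finite-dimensional indecomposable $Z$ has right and left almost split maps
in $\cM_f^C$, since $C$ is semiperfect (see [Ch]). We show that they remain
almost split in $\cM^C$, using that an inverse limit of nonempty
finite-dimensional affine spaces is nonempty. Let $Y_i$ run over the
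finite-dimensional subcomodules of $Y$. If $Y\to Z$ is not a split epimorphism,
then each restriction $Y_i\to Z$ lifts through the right almost split map, and
hence so does $Y\to Z$. If $Z\to Y$ is not a split monomorphism, then some
corestriction $Z\to Y_i$ has no retraction, and it factors through the left
almost split map. Therefore the irreducible maps between indecomposables, and
the almost split sequences, that have a finite-dimensional end are those of
$\cM_f^C$.

Suppose $0\to Z\to Y\to Z'\to0$ is almost split, with $Z,Z'$ infinite strings.
Every finite-dimensional subcomodule of $Z'$ lifts to $Y$, so the sequence is a
direct limit of split ones. Then $\mathbf{H}(Z)\to\mathbf{H}(Y)$ is a
monomorphism with injective source. By Corollary \ref{split} the sequence
splits, a contradiction.

Now let $f:Z\to Z'$ be a map of infinite strings. Suppose first that
$\mathbf{H}(f)=0$, and form the sequence (\ref{cone}). Then
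$\mathbf{H}(Z')\to\mathbf{H}(Y)$ is a monomorphism, so $Z'\to Y$ has a
retraction. It follows that $f$ factors through the injective $I$, and $f$ is
not irreducible.

If $\mathbf{H}(f)\neq0$, then $Z=Z_a(d,\infty)$ and $Z'=Z_a(d-2k,\infty)$ with
$k\geq0$, and $H_a(f)$ is onto with $k$-dimensional kernel. For $k=0$, $f$ is an
isomorphism. For $k\geq2$, fullness and the previous paragraph show that $f$
factors through $Z_a(d-2,\infty)\oplus I$, which has neither $Z$ nor $Z'$ as a
summand. For $k=1$, let $f=g'g$ be any factorization. If $H_a(g)$ is injective,
then it splits. Otherwise it has the same kernel as $H_a(f)$, so $H_a(g')$ maps
its image isomorphically onto $H_a(Z')$. By Corollary \ref{split}, either $g$ is
a split monomorphism or $g'$ is a split epimorphism. Thus $f$ is irreducible
exactly when $k=1$.
\end{proof}

\subsection{Tensor products and the Green ring}

\begin{theorem}\label{tensor}
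Let $\Bbbk$ have any characteristic. For all comodules $M$ and $N$ there are
isomorphisms in $\cB$
\[
H_c(M\otimes N)\cong\bigoplus_{(a,b,c)\ \mathrm{admissible}}H_a(M)\otimes H_b(N).
\]
\end{theorem}

\begin{proof}
We may assume $M\in\cM_r$ and $N\in\cM_s$. As graded $A$-modules, write $M$ as
the sum of a free module and a sum $M'$ of blocks $A_d$, and do the same for
$N$. Then we can identify
\[
M'=\bigoplus_dX_d\otimes L(a),\qquad N'=\bigoplus_eL(b)\otimes Y_e .
\]
Here $a$ and $b$ are given by $\lambda_d(r)=d\ell+a$ and $\lambda_e(s)=e\ell+b$.
The spaces $X_d=H(M)_{d\ell+a}$ and $Y_e=H(N)_{e\ell+b}$ are placed in weights
$d\ell$ and $e\ell$, with $E$ acting on them as zero.

Distinct $A_d$ have no weight in common. So $t_i$, followed by the projection to
$M'$, sends $X_d\otimes L(a)$ to $X_{d+2i}\otimes L(a)$. This map is $A$-linear
and is determined by its effect on the highest weight space. Hence it is
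$t_i\otimes1$. In the same way $t_j$ induces $1\otimes t_j$ on $N'$.

The projection $M\otimes N\to M'\otimes N'$ has free kernel. By F3,
$H(M\otimes N)$ is therefore the direct sum of the spaces
$X_d\otimes v_c\otimes Y_e$, where $(a,b,c)$ is admissible and $v_c$ is a
highest weight vector of the summand $L(c)$ of $L(a)\otimes L(b)$. Such a space
lies in degree $d+e$ of $H_c$.

It remains to find the action of $\Gamma$. The formula for $\Delta E^{(n\ell)}$
gives
\[
\Delta t_n=\sum_{i+j=n}t_iK^{j\ell}\otimes t_j+R_n ,
\]
where $R_n$ is a linear combination of terms
$(t_i\otimes t_j)(E^hK^m\otimes E^{\ell-h})$ with $0<h<\ell$. The operator
$E^hK^m\otimes E^{\ell-h}$ takes $x\otimes v_c\otimes y$ to
$x\otimes v'\otimes y$, where $v'\in L(a)\otimes L(b)$ has weight $c+2\ell>a+b$.
So $v'=0$. Also $K^\ell$ acts on $M$ by the scalar $\xi=\zeta^{r\ell}=\pm1$.
Thus in homology
\[
t_n(x\otimes v_c\otimes y)=\sum_{i+j=n}\xi^j\,t_ix\otimes v_c\otimes t_jy .
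\]
Rescaling $Y_e$ by $\xi^{\lfloor e/2\rfloor}$ removes the sign.
\end{proof}

\medskip

We return to characteristic zero. By Theorem \ref{main}, the formula above
determines $(M\otimes N)^\circ$ in every dimension. In countable dimension we
can give all the invariants of $M\otimes N$. Put $\bar\sigma=\sigma$ for finite
$\sigma$ and $\bar\sigma=\infty$ otherwise, and let
\[
M^\flat=\bigoplus_\lambda I(\lambda)^{(\mu_\lambda(M))}\oplus
\bigoplus_{a,d,\sigma}Z_a(d,\bar\sigma)^{(u_a^M(d,\sigma))} .
\]

\begin{theorem}\label{green}
Let $M$ and $N$ be comodules of countable dimension.\newline
(a) With the product defined in 1.3,
\[
u(H_c(M\otimes N))=\sum_{(a,b,c)\ \mathrm{admissible}}u(H_a(M))\,u(H_b(N)).
\]
(b) $\mu_\lambda(M\otimes N)=\sum\mu_\lambda(Z\otimes Z')$, where $Z$ and $Z'$
run with multiplicity over the displayed summands of $M^\flat$ and $N^\flat$.
\end{theorem}

\begin{proof}
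Part (a) follows from Theorem \ref{tensor} and Corollary \ref{cg}.

For (b) we may assume $M=M^\circ$. Choose a submodule of each $H_a(M)$ as in
Lemma \ref{basic}(b). By fullness their inclusion is induced by a map
$M_1\to M$, where $M_1$ is the sum of the finite-dimensional summands of
$M^\flat$. By Corollary \ref{split} this map is a split monomorphism on each
finite partial sum. So we have an exact sequence
\[
0\to M_1\to M\to M_2\to0
\]
that is a direct limit of split sequences. It stays exact under every additive
functor that commutes with direct limits. Applying $\mathbf{H}$ and the
$\Theta_\lambda$, we get $M_1\oplus M_2\cong M^\flat$ from Lemma \ref{basic}(b)
and Theorem \ref{main}. Applying $\Theta_\lambda(-\otimes N)$, we get
$\mu_\lambda(M\otimes N)=\mu_\lambda(M^\flat\otimes N)$. The same argument for
$N$ finishes the proof.
\end{proof}

\medskip

The terms in (b) come from finite-dimensional calculations. If $Z$ and $Z'$ are
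finite-dimensional, subtract the character of $(Z\otimes Z')^\circ$ from that of
$Z\otimes Z'$, and expand the difference in the linearly independent characters
of the $I(\lambda)$ (cf.\ [BGT]). An infinite string is the increasing union of
the finite strings in the proof of Proposition \ref{indec}, and $\mu_\lambda$ of
an increasing union is the supremum of the values on its terms.

\begin{remark}
The Green ring of the finite-dimensional objects of $\cB$ is
$\mathbb{Z}[y,z^{\pm1}]$, where $y=[J(1,1)]$ and $z=[J(1,0)]$. The admissible
triples define the fusion ring $\mathbb{Z}[x]/(U_{\ell-1}(x/2))$, where
$U_{\ell-1}$ now denotes a Chebyshev polynomial of the second kind. By Theorems
\ref{main} and \ref{tensor}, the stable Green ring of $\cM_f^C$ is the tensor
product of these two rings. For $\zeta$ of odd order this is the result of
[Ch], whose generator $w=[\Omega L(0)]$ corresponds to $[L(\ell-2)]z$.
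\end{remark}

\end{document}
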